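\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\U}{\mathcal U}

\begin{document}

\title[Heat-Conducting Korteweg Fluids]{Global Smooth Solutions and Relaxation to Equilibrium for Heat-Conducting Korteweg Fluids with Phase Transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the full Navier--Stokes--Fourier--Korteweg equations with constant viscosity, heat conductivity and capillarity, the large-data problem has been open even in one space dimension. We solve the one-dimensional problem for a class of equations of state that contains the ideal polytropic gas and the non-monotone Carnahan--Starling--van der Waals law. Every smooth periodic datum generates a global smooth solution whose density, temperature and Sobolev norms are bounded uniformly in time, with no vacuum. For analytic equations of state the solution converges to a single equilibrium. On the line the same bounds hold for arbitrarily large perturbations of a stable phase or of a liquid--vapor interface, and the only local limits are pure phases and standing phase boundaries. The proof extends a maximum principle of Li--Qin--Zhu to heat-conducting flows, and combines it with a logarithmic contradiction showing that a fluid close to vacuum cannot remain under tension.
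\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A basic test of any continuum theory of liquid--vapor flow is the following question:
\begin{equation}\label{Q}
\begin{split}
&\textit{Does every smooth motion of a viscous, heat-conducting, capillary fluid}\\
&\textit{exist for all time, stay away from vacuum, and come to rest?}
\end{split}
\end{equation}
We answer it in one space dimension for the equations of Dunn--Serrin \cite{DS}, which we call the Navier--Stokes--Fourier--Korteweg equations (\textbf{NSFK}):
\begin{equation}\label{Euler}
\begin{cases}
\rho_t+(\rho u)_z=0,\\
(\rho u)_t+(\rho u^2+p)_z=(\mu u_z+\mathcal K)_z,\\
\mathsf E_t+((\mathsf E+p)u)_z=\big(k\theta_z+(\mu u_z+\mathcal K)u-\kappa\rho\rho_zu_z\big)_z .
\end{cases}
\end{equation}
Here $\rho=1/v$, $u$ and $\theta$ are the density, velocity and temperature. The Korteweg stress is $\mathcal K=\kappa(\rho\rho_{zz}-\frac12\rho_z^2)$, and the energy density is $\mathsf E=\rho(e+\frac12u^2)+\frac\kappa2\rho_z^2$. The viscosity $\mu$, heat conductivity $k$ and capillarity $\kappa$ are arbitrary positive constants. The pressure and internal energy are
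\[
p=\theta\sigma'(v)-W'(v),\qquad e=c_v\theta+W(v),\qquad v>b,
\]
with constants $c_v>0$ and $b\ge0$. The specific entropy is $c_v\log\theta+\sigma(v)$. We assume:
\begin{itemize}
\item[(H1)] $\sigma,W\in C^\infty(b,\infty)$, $\sigma'>0$, $W$ is bounded below, and $\sigma(v)\to-\infty$ as $v\downarrow b$;
\item[(H2)] $v\sigma'(v)\to R>0$ and $vW'(v)\to0$ as $v\to\infty$;
\item[(H3)] either $b=0$, or $\limsup_{v\downarrow b}(v-b)^2\sigma(v)<0$.
\end{itemize}
The pressure need not be monotone in $v$, or positive. The ideal polytropic gas corresponds to $b=0$, $\sigma=R\log v$, $W=0$. The Carnahan--Starling--van der Waals fluid \cite{CS}, a standard model of the liquid--vapor transition, corresponds to
\[
\sigma=R\log v-R\,\frac{4bv-3b^2}{(v-b)^2},\qquad W=-\frac{a_0}{v},\qquad a_0,b>0 .
\]

For the ideal gas without capillarity, \eqref{Q} is well understood. Kazhikhov--Shelukhin \cite{KS} proved global existence for large data. On unbounded domains, time-independent bounds were obtained by Jiang \cite{J} for the density and by Li--Liang \cite{LL} for the temperature. These works rest on an explicit representation of $v$, which is lost when $\kappa>0$.

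For barotropic capillary fluids, most large-data results require density-dependent coefficients adapted to the Bresch--Desjardins (BD) entropy or to an effective velocity. See \cite{ABS,BH,CCDZ,GL} in one dimension and \cite{GHMZ,HMZ} in several dimensions. Constant coefficients were recently reached by Li--Qin--Zhu \cite{LQZ}, who constructed radial weak solutions in two and three dimensions and excluded a central vacuum in two. Their fluid is barotropic with $p=A\rho^\gamma$, and their density bounds depend on the time interval.

Much less is known for \textbf{NSFK}. Local solutions and global solutions with small data were constructed by Hattori--Li \cite{HL} and Kotschote \cite{Ko}, among others. The closest large-data result is that of Chen--He--Zhao \cite{CHZ}, for the ideal gas on the line with $\mu=\rho^\alpha$, $\kappa=\rho^\beta$, $k=\theta^\lambda$ and restricted exponents. To our knowledge, no earlier large-data result covers constant coefficients, even for the ideal gas. There are three obstacles:
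\begin{itemize}
\item the BD entropy gives no lower bound on the density;
\item the pressure near vacuum involves a temperature whose maximum is controlled only in terms of $\sup v$;
\item a liquid can be under tension, so that the mean stress may drive the density down instead of restoring it.
\end{itemize}

In the Lagrangian mass coordinate $x$, system \eqref{Euler} reads
\begin{equation}\label{Lag}
\begin{cases}
v_t=u_x,\\
u_t=F_x,\qquad F:=\dfrac{\mu u_x}{v}-p-\dfrac{\kappa v_{xx}}{v^5}+\dfrac{5\kappa v_x^2}{2v^6},\\[2mm]
c_v\theta_t=\Big(\dfrac{k\theta_x}{v}\Big)_x+\dfrac{\mu u_x^2}{v}-\theta\sigma'(v)u_x .
\end{cases}
\end{equation}
We take $x\in\Omega$, where $\Omega=\T=\R/\mathbb Z$ or $\Omega=\R$. Fix constants $\bar\theta,\bar p>0$; on $\T$ we take both equal to $1$. Set
\[
\G(v)=W(v)-\bar\theta\sigma(v)+\bar pv-\min_{(b,\infty)}(W-\bar\theta\sigma+\bar pv)\ge0 .
\]
The minimum exists by (H1) and (H2). We call the zeros of $\G$ the \emph{phases}. The ideal gas has exactly one phase for each $(\bar\theta,\bar p)$. A real fluid has two when $(\bar\theta,\bar p)$ lies on its coexistence curve.

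\begin{definition}
Initial data $(v_0,u_0,\theta_0)$ are \emph{admissible} if $\inf v_0>b$, $\inf\theta_0>0$, and the following holds.

{\rm(i)} If $\Omega=\T$, they are smooth and $\int u_0\,dx=0$.

{\rm(ii)} If $\Omega=\R$, then $v_0-\hat v$, $u_0$ and $\theta_0-\bar\theta$ lie in $H^\infty=\bigcap_jH^j$, where $\hat v$ is smooth and equals a phase $v_\pm$ for $\pm x\ge1$.

A \emph{smooth solution} is one that stays in this class and depends smoothly on $t$.
\end{definition}

The period and the mean velocity on $\T$ are normalizations, obtained by scaling and a Galilean transformation. The phases $v_+$ and $v_-$ may differ. Our first theorem gives global regularity.

\begin{theorem}\label{T1}
Assume {\rm(H1)--(H3)}. For all admissible data, \eqref{Lag} has a unique global smooth solution. There are constants $C,C_j$ such that, for all $t\ge0$, $x\in\Omega$ and $j\ge 0$,
\begin{equation}\label{bounds}
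b+C^{-1}\le v\le C,\qquad C^{-1}\le\theta\le C,\qquad \|(v_x,u,\theta-\bar\theta)(t)\|_{H^j}\le C_j .
\end{equation}
\end{theorem}

The next two theorems describe the large-time behavior. An \emph{equilibrium} is a state with $u=0$, $\theta$ constant and $F$ constant.

\begin{theorem}\label{T2}
Let $\Omega=\T$. As $t\to\infty$, the solution in {\rm Theorem \ref{T1}} approaches the set of equilibria in $C^\infty(\T)$. If $\sigma$ and $W$ are real analytic, it converges in $C^\infty(\T)$ to a single equilibrium. For the ideal gas the limit is a constant state.
\end{theorem}

\begin{theorem}\label{T3}
Let $\Omega=\R$. As $t\to\infty$, $u$ and $\theta-\bar\theta$ tend to zero uniformly, together with all their $x$-derivatives. For any $t_n\to\infty$ and $x_n\in\R$, a subsequence of $v(t_n,x_n+\cdot)$ converges in $C^\infty_{\rm loc}$. The limit is either a phase or a strictly monotone solution of
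\[
\frac{\kappa v_x^2}{2v^5}=\G(v)
\]
joining two phases. In particular, if there is only one phase $\bar v$, then $v\to\bar v$ uniformly.
\end{theorem}

\begin{remark}
No smallness is assumed, and no relation among $\mu$, $k$ and $\kappa$. By reflection, {\rm Theorems \ref{T1}} and {\rm\ref{T2}} include flows between insulated walls, with $u=\rho_z=\theta_z=0$ there, for data whose reflection is smooth.
\end{remark}

\begin{remark}
The original van der Waals law, $\sigma=R\log(v-b)$ and $W=-a_0/v$, satisfies {\rm(H1)} and {\rm(H2)} but not {\rm(H3)}. We use {\rm(H3)} only to keep $v$ away from $b$. Hence all three theorems hold for any van der Waals solution with $\inf v>b$ on its interval of existence. We do not decide whether such a solution can reach $v=b$.
\end{remark}

In \S\ref{S2} we rewrite the system and explain the strategy. The maximum principle is proved in \S\ref{S3} and is used in \S\ref{S4} to exclude vacuum uniformly in time. Theorem \ref{T1} is proved in \S\ref{S5}, and Theorems \ref{T2} and \ref{T3} in \S\ref{S6}. Appendix A states two standard lemmas.

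\section{Reformulation and Main Strategy}\label{S2}

The letters $C$ and $c$ denote positive constants that may depend on the data and on the fluid, but never on $t$. We write $\|\cdot\|$ for the $L^2(\Omega)$ norm.

\subsection{Reformulation}
As in Benzoni-Gavage--Danchin--Descombes \cite{BDD}, we treat a weighted density gradient as an unknown:
\[
a(v)=\sqrt\kappa\,v^{-5/2},\qquad r=a(v)v_x,\qquad U=(u,r).
\]
Then $F=\mu u_x/v-p-ar_x$ and $r_t=(au_x)_x$, so that
\begin{equation}\label{Ueq}
U_t=(\mathbb A(v)U_x)_x-(p_x,0),\qquad \mathbb A=\begin{pmatrix}\mu/v&-a\\ a&0\end{pmatrix}.
\end{equation}
Let $Q=\left(\begin{smallmatrix}1&-\epsilon\\-\epsilon&1\end{smallmatrix}\right)$. If $v$ ranges in a compact set and $\epsilon>0$ is small, then $Q$ is positive definite and
\begin{equation}\label{coer}
Q\mathbb A\xi\cdot\xi=\Big(\frac\mu v-\epsilon a\Big)\xi_1^2-\frac{\epsilon\mu}{v}\xi_1\xi_2+\epsilon a\xi_2^2\ge c|\xi|^2 .
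\end{equation}
Thus $V=(u,r,\theta-\bar\theta)$ solves a uniformly parabolic system coupled to $v_t=u_x$. The relation $r=av_x$ is preserved, since $(r-av_x)_t=0$.

The standard iteration in $H^j$ gives a unique smooth solution on a maximal interval $[0,T^*)$; compare \cite{HL,Ko}. If \eqref{bounds} holds on $[0,T^*)$, then $T^*=\infty$. We work with this solution from now on.

\subsection{Main Strategies}

\subsubsection{The maximum principle}
Let $\Psi$ be the momentum potential, with $\Psi_x=u$ and $\Psi_t=F$. Viscosity dominates capillarity at low density. There one can choose a function $S$ for which the second derivatives of $v$ cancel in the equation for $S(v)-\Psi$. This function, the resulting maximum principle, and its localization by spatial averaging are due to Li--Qin--Zhu \cite[Lemma 3.5]{LQZ}. Related factorizations appear in \cite{Sl,BH}.

In our setting the source term is of size $\theta/v$. At a maximum point, $v$ is comparable to $\sup v$. This exactly compensates for the factor $\sup v$ in the Kazhikhov--Shelukhin bound for $\sup\theta$, and leaves the entropy production, which is integrable in time.

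\subsubsection{The sign of the mean stress}
Bounds that are uniform in time require a compressive mean stress. In a periodic box this can fail. We show that it holds at late times whenever the fluid is close to vacuum somewhere. Like the argument in \cite[\S6]{LQZ}, ours balances momentum against impulse and ends in a logarithmic divergence. There the divergent term is viscous. Here it comes from the vapor pressure.

\subsubsection{Regularity and relaxation}
All higher estimates are made on time intervals of length one, so they need no decay in time. Convergence to one equilibrium follows from the {\L}ojasiewicz--Simon inequality, applied to a modified entropy in the manner of Haraux--Jendoubi \cite{HJ}.

\section{Uniform A Priori Estimates}\label{S3}

\subsection{Basic Energy Estimate}
Define
\begin{align*}
\mathcal E&=\int_\Omega\Big(\frac{u^2+r^2}{2}+\G(v)+c_v\Big(\theta-\bar\theta-\bar\theta\log\frac{\theta}{\bar\theta}\Big)\Big)dx,\\
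\D&=\int_\Omega\Big(\frac{\mu u_x^2}{v\theta}+\frac{k\theta_x^2}{v\theta^2}\Big)dx .
\end{align*}

\begin{lemma}\label{L31}
On $[0,T^*)$ we have
\begin{gather}
\mathcal E(t)+\bar\theta\int_0^t\D\,ds=\mathcal E(0),\label{en}\\
v\ge b+c,\qquad -\frac Cv\le p\le \frac{C(1+\theta)}v,\label{vlow}\\
|\log\theta|\le C(1+\sqrt\D),\qquad \sup_x\theta\le C\big(1+\D\sup_xv\big).\label{th}
\end{gather}
\end{lemma}

\begin{proof}
\textbf{1. The energy identity.} Multiply \eqref{Ueq} by $U$, the mass equation by $\G'(v)$, and the temperature equation by $1-\bar\theta/\theta$. Adding and integrating gives \eqref{en}. By (H1) and (H2), $\G\ge c(v+|\sigma|)-C$. Hence, on every interval $I$ of length one,
\begin{equation}\label{loc}
\int_I\big(v+|\sigma(v)|+\theta+|\log\theta|\big)dx\le C .
\end{equation}

\textbf{2. The lower bound of $v$.} By \eqref{loc}, $I$ contains a point where $v\ge b+c$. The derivative $(v^{-3/2})_x=-\frac{3}{2\sqrt\kappa}r$ is bounded in $L^2$, so $v\ge c$ everywhere. This suffices if $b=0$.

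If $b>0$, we use a device familiar from thin films \cite{BF}. Put $f=b^{-3/2}-v^{-3/2}$ and suppose that $f(t,x_0)=\delta$ is small. Then $f\le\delta+C|x-x_0|^{1/2}$. For $|x-x_0|\le c$, (H3) therefore gives
\[
|\sigma(v)|\ge cf^{-2}\ge \frac{c}{\delta^2+|x-x_0|}.
\]
By \eqref{loc}, $\log(c/\delta^2)\le C$. Thus $v\ge b+c$.

The functions $v\sigma'$ and $vW'$ are bounded on $[b+c,\infty)$, and $\sigma'>0$. This gives the bounds on $p$.

\textbf{3. The temperature.} Each $I$ contains a point where $|\log\theta|\le C$. Moreover,
\[
\int_I|(\log\theta)_x|\,dx\le C\Big(\D\int_Iv\,dx\Big)^{1/2},\qquad
\int_I|(\sqrt\theta)_x|\,dx\le C\Big(\D\int_Iv\theta\,dx\Big)^{1/2}.
\]
Together with \eqref{loc}, these imply \eqref{th}.
\end{proof}

\subsection{The Momentum Potential}
Put
\[
\Psi(t,x)=\int_0^xu_0\,dy+\int_0^tF(s,x)\,ds .
\]
Then $\Psi_x=u$ and $\Psi_t=F$, and $\Psi$ is periodic if $\Omega=\T$. We subtract from $\Psi$ an average $\M$.

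On $\T$ the length $L=\int v\,dx$ is conserved. Following \cite{KS}, we set
\begin{equation}\label{MT}
\M=\frac1L\int_\T v\Psi\,dx,\qquad \Lambda(t)=\frac1L\int_\T\Big(pv+u^2+\frac32r^2\Big)dx .
\end{equation}
On $\R$, let $\omega=\ell^{-1}\omega_1(\cdot/\ell)$, where $0\le\omega_1\in C_c^\infty$ has integral one, and set
\begin{equation}\label{MR}
\M=\omega*(\Psi-\mu\log v),\qquad \Lambda(t)=\bar p/2 .
\end{equation}

\begin{lemma}\label{L32}
If the constant $\ell$ is fixed large enough, then in both cases
\[
|\Psi-\M|+|\M_{xx}|\le C,\qquad \M_t\le-\Lambda,\qquad \Lambda\ge-C .
\]
On $\T$ we have $\M_t=-\Lambda$.
\end{lemma}

\begin{proof}
\textbf{1. The periodic case.} Here $|\Psi-\M|\le\int|u|\,dx\le C$ and $\M_{xx}=0$. Since $(va)_x=-\frac32r$, we have $\int var_x\,dx=\frac32\int r^2dx$. Hence
\[
L\M_t=\int(u_x\Psi+vF)\,dx=-\int\Big(u^2+pv+\frac32r^2\Big)dx .
\]
The bound $\Lambda\ge-C$ follows from \eqref{vlow}.

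\textbf{2. The line.} We have
\[
\M_t=-\omega*p-\omega*(ar_x),\qquad ar_x=(ar)_x+\frac{5r^2}{2v}.
\]
By \eqref{en} and \eqref{vlow}, $|\omega*(ar_x)|\le C/\ell$ for $\ell\ge1$.

Next, $p(v,\bar\theta)-\bar p=-\G'(v)$. Since $\G$ is smooth and nonnegative, $\G'^2\le C\G$ on compact subsets of $(b,\infty)$. So $(\bar p-p)_+^2$ is bounded by a multiple of the integrand of $\mathcal E$ wherever $v\le C$ and $\bar\theta/2\le\theta\le2\bar\theta$. At the remaining points that integrand is at least $c$ and $p\ge-C$, so the same bound holds. It follows that $\|(\bar p-p)_+\|\le C$ and $\omega*p\ge\bar p-C\ell^{-1/2}$.

Fix $\ell$ so large that $\M_t\le-\bar p/2$. The other bounds follow from $\|u\|\le C$ and $\int_I|\log v|\,dx\le C$.
\end{proof}

\subsection{The Maximum Principle}
Fix $v_*>b$ with $\mu^2v_*^3\ge8\kappa$. Let $S$ be a smooth function on $(b,\infty)$ such that
\[
S'(v)=\frac{\mu}{2v}\Big(1+\sqrt{1-\frac{4\kappa}{\mu^2v^3}}\Big)\qquad\text{for }v\ge v_* .
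\]
Put $\nu=\mu/v-S'$. For $v\ge v_*$, the function $vS'$ is increasing, and
\begin{equation}\label{Sprop}
\nu S'=a^2,\qquad 0<\nu\le Cv^{-4},\qquad S''/S'\ge-1/v .
\end{equation}
In particular $|S(v)-\mu\log v|\le C$ on $[b+c,\infty)$. Define
\[
Y=S(v)-\Psi+\M,\qquad y(t)=\sup_xY(t,x).
\]
By Lemma \ref{L32},
\begin{equation}\label{Yv}
|Y-\mu\log v|\le C .
\end{equation}

\begin{lemma}\label{L33}
There is a constant $y_*$ such that, for almost every $t$ with $y(t)\ge y_*$,
\begin{equation}\label{yineq}
y'(t)\le Ce^{-y(t)/\mu}+C\D(t)-\Lambda(t).
\end{equation}
\end{lemma}

\begin{proof}
\textbf{1. The equation for $Y$.} Where $v>v_*$,
\[
Y_t=-\nu v_t+p+ar_x+\M_t,\qquad v_t=\Psi_{xx}=S(v)_{xx}-Y_{xx}+\M_{xx}.
\]
By \eqref{Sprop}, the terms containing $v_{xx}$ cancel:
\[
ar_x-\nu S(v)_{xx}=-a^2v_x^2\Big(\frac5{2v}+\frac{S''}{S'}\Big)\le0 .
\]
Using \eqref{vlow} and Lemma \ref{L32}, we obtain
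\begin{equation}\label{Yeq}
Y_t\le\nu Y_{xx}+\frac{C(1+\theta)}{v}-\Lambda .
\end{equation}

\textbf{2. Evaluation at a maximum.} The function $y$ is locally Lipschitz. On $\R$, $Y$ tends to $S(v_\pm)-\mu\log v_\pm$ as $x\to\pm\infty$. Choose $y_*$ larger than these limits, and so large that $Y\ge y_*$ forces $v>v_*$.

If $y(t)\ge y_*$, the supremum is attained at some point $x_t$. There $Y_{xx}\le0$, and $y'(t)=Y_t(t,x_t)$ whenever $y$ is differentiable at $t$. By \eqref{Yv}, both $v(t,x_t)$ and $\sup_xv(t)$ are comparable to $e^{y/\mu}$. Hence \eqref{th} gives
\[
\frac{1+\theta}{v}\le Ce^{-y/\mu}+C\D\qquad\text{at }x_t .
\]
Inserting this into \eqref{Yeq} proves \eqref{yineq}.
\end{proof}

\section{Non-Formation of Vacuum, Uniformly in Time}\label{S4}

We first show that, on $\T$, the mean stress is eventually compressive whenever the fluid is close to vacuum.

\begin{lemma}\label{L41}
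Let $\Omega=\T$ and $T^*=\infty$. There are $\delta_0,t_*>0$ such that
\[
\int_t^{t+1}\Lambda\,ds\ge\delta_0\qquad\text{whenever }t\ge t_*\text{ and }\sup_xv(t)\ge1/\delta_0 .
\]
\end{lemma}

\begin{proof}
Suppose not. Then there are $t_n\to\infty$ with
\begin{equation}\label{contra}
\inf\rho(t_n)\to0,\qquad \limsup_{n\to\infty}\int_{t_n}^{t_n+1}\Lambda\,ds\le0 .
\end{equation}
We work in the Eulerian variable $z\in\R/L\mathbb Z$. A subscript $n$ indicates evaluation at time $t_n+\tau$, with $\tau\in[0,1]$.

\textbf{1. The limiting density is static.} By \eqref{en}, $\int_0^1\D_n\,d\tau\to0$. So the set $B_n=\{\tau:\D_n>1\}$ has measure tending to zero.

For $\tau\notin B_n$, \eqref{th} gives $c_1\le\theta\le C$. Since $u$ vanishes somewhere, for such $\tau$ we also have
\[
\|u\|_\infty\le\int|u_x|\,dx\le C\Big(\D\int v\theta\,dx\Big)^{1/2}\le C\sqrt\D .
\]
For $\tau\in B_n$ we use the bound on the kinetic energy. Consequently,
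\begin{equation}\label{kin}
\int_0^1\!\!\int\rho_nu_n^2\,dz\,d\tau\to0 .
\end{equation}
By the continuity equation, $\rho_n(\tau)-\rho_n(0)\to0$ in $H^{-1}$, uniformly in $\tau$. Also $\rho\le C$ and $\kappa\int\rho_z^2\,dz=\|r\|^2\le C$. Along a subsequence, therefore, $\rho_n$ converges uniformly and weakly in $L^2(0,1;H^1)$ to a function $\varrho(z)\in H^1$.

The limit has mass one and vanishes somewhere. Let $z_0$ be the left endpoint of a component of $\{\varrho>0\}$. By (H2), there is $\delta>0$ such that
\begin{equation}\label{gas}
p\ge c\rho\qquad\text{if }\rho\le2\delta\text{ and }\theta\ge c_1 .
\end{equation}
Choose $z_1>z_0$ so that $0<\varrho\le\delta$ on $(z_0,z_1]$.

\textbf{2. The balance of momentum and impulse.} Put $\widetilde\Psi=\Psi-\M$. In Eulerian variables, the identity $\widetilde\Psi_t=F+\Lambda$ becomes
\begin{equation}\label{bal}
\Lambda=\partial_t\widetilde\Psi+\rho u^2-\mu u_z+p+\frac{3\kappa}2\rho_z^2-\frac\kappa2(\rho^2)_{zz}.
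\end{equation}
Test it against $\chi(\tau)\phi(z)$, where $\chi\in C_c^\infty(0,1)$, $0\le\chi\le1$, and $0\le\phi\in C_c^\infty(z_0,z_1)$.

The first three terms on the right tend to zero. This follows from \eqref{kin}, after moving the derivatives onto the test function, because $|\widetilde\Psi|^2\le\int\rho u^2dz$ and $\rho_n$ is bounded below on $\operatorname{supp}\phi$. For the pressure we use \eqref{gas} outside $B_n$, and $p\ge-C$ on $B_n$. The gradient term is weakly lower semicontinuous. On the left, $\Lambda\ge-C$ and \eqref{contra} give
\[
\limsup_{n\to\infty}\int_0^1\chi\Lambda_n\,d\tau\le C\int_0^1(1-\chi)\,d\tau .
\]
Letting $n\to\infty$ and then $\chi\to1$, we arrive at
\begin{equation}\label{ode}
(\varrho^2)''\ge3(\varrho')^2+c\varrho\qquad\text{in the sense of distributions on }(z_0,z_1).
\end{equation}

\textbf{3. The logarithmic contradiction.} By \eqref{ode}, $\varrho^2$ is convex. It is therefore locally Lipschitz, with derivative locally of bounded variation. The chain rule applies to $g=\sqrt\varrho=(\varrho^2)^{1/4}$ and gives, in the sense of measures,
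\[
g''=\frac{(\varrho^2)''-3(\varrho')^2}{4\varrho^{3/2}}\ge\frac cg .
\]
So $g$ is convex and positive on $(z_0,z_1)$, with $g(z_0)=0$. This implies $g'\ge0$ and $g(z)\le C(z-z_0)$.

Fix $z_2\in(z_0,z_1)$, and let $g'$ denote the right derivative. For $z_0<z<z_2$,
\[
g'(z_2)\ge g'(z_2)-g'(z)\ge\int_z^{z_2}\frac{c}{g}\,d\zeta\ge c\log\frac{z_2-z_0}{z-z_0}.
\]
The left side is finite, while the right side tends to infinity as $z\downarrow z_0$. This contradiction proves the lemma.
\end{proof}

\begin{lemma}\label{L42}
For $\Omega=\T$ and for $\Omega=\R$, the function $v$ is bounded on $[0,T^*)\times\Omega$.
\end{lemma}

\begin{proof}
By \eqref{Yv}, it suffices to bound $y$ from above.

\textbf{1. The line.} Here $\Lambda=\bar p/2$. So \eqref{yineq} gives $y'\le C\D$ whenever $y$ exceeds a fixed constant, and \eqref{en} completes the proof.

\textbf{2. The periodic case.} Since $\Lambda\ge-C$, \eqref{yineq} and \eqref{en} imply
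\begin{equation}\label{short}
y(t)\le\max\{y(s),y_*\}+C\qquad\text{for }0\le t-s\le1 .
\end{equation}
This settles the case $T^*<\infty$.

Let $T^*=\infty$, and take $C$ from \eqref{yineq}. Enlarge $t_*$ so that $C\int_{t_*}^\infty\D\,dt\le\delta_0/2$. Choose $y_1\ge y_*$ so large that $y\ge y_1$ implies both $\sup_xv\ge1/\delta_0$ and $Ce^{-y/\mu}\le\delta_0/2$.

Let $t\ge t_*$. If $y\ge y_1$ throughout $[t,t+1]$, then \eqref{yineq} and Lemma \ref{L41} give $y(t+1)\le y(t)$. Otherwise \eqref{short} gives $y(t+1)\le y_1+C$. In either case
\[
y(t+1)\le\max\{y(t),y_1+C\}.
\]
Together with \eqref{short}, this bounds $y$ for all time.
\end{proof}

\section{Global Smooth Solutions}\label{S5}

We now know that $v$ stays in a compact subset of $(b,\infty)$. Fix $Q$ so that \eqref{coer} holds there. Let $\U$ be the class of nonnegative functions on $[0,T^*)$ whose integrals over subintervals of length at most one are uniformly bounded. By \eqref{th} and \eqref{en},
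\[
m(t):=1+\sup_x\theta\in\U .
\]
We have $|p-\bar p|\le C|\theta-\bar\theta|+|\G'(v)|$ and $\G'^2\le C\G$. Hence \eqref{en} also gives
\begin{equation}\label{L2}
\|U\|\le C,\qquad \|\theta-\bar\theta\|^2+\|p-\bar p\|^2\le Cm .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}]
It remains to prove the last two bounds in \eqref{bounds} on $[0,T^*)$.

\textbf{1. Dissipation of $U$.} Multiplying \eqref{Ueq} by $QU$ gives
\[
\frac d{dt}\int QU\cdot U\,dx+c\|U_x\|^2\le C\|p-\bar p\|^2 .
\]
By \eqref{L2}, $\|U_x\|^2\in\U$, and hence $\|r\|_\infty^2\in\U$.

\textbf{2. The $H^1$ estimate of $U$.} Multiply \eqref{Ueq} by $-QU_{xx}$. Since $|v_x|\le C|r|$ and $|p_x|\le C|\theta_x|+C(1+|\theta-\bar\theta|)|r|$, we get
\[
\frac d{dt}\int QU_x\cdot U_x\,dx+c\|U_{xx}\|^2\le C\|\theta_x\|^2+C\|r\|_\infty^2\big(\|U_x\|^2+\|\theta-\bar\theta\|^2\big)+C .
\]
Multiplying the temperature equation by $\theta-\bar\theta$ gives
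\[
\frac d{dt}\|\theta-\bar\theta\|^2+c\|\theta_x\|^2\le Cm\big(\|u_x\|^2+\|\theta-\bar\theta\|^2\big).
\]
Put $N=1+\int QU_x\cdot U_x\,dx+K\|\theta-\bar\theta\|^2$ with a large constant $K$. Then
\[
N'+c\big(\|U_{xx}\|^2+\|\theta_x\|^2\big)\le C\big(m+\|r\|_\infty^2\big)N .
\]
Both $N$ and $m+\|r\|_\infty^2$ belong to $\U$. By Lemma \ref{A1}, $N\le C$. Integrating the inequality then gives $\|U_{xx}\|^2+\|\theta_x\|^2\in\U$.

\textbf{3. Bounds on the temperature.} Now $r$ is bounded and $\|u_x\|_\infty^2\in\U$. Multiplying the temperature equation by $-\theta_{xx}$ gives
\[
\frac d{dt}\|\theta_x\|^2+c\|\theta_{xx}\|^2\le C\|\theta_x\|^2+C\big(1+\|u_x\|_\infty^2\big).
\]
By Lemma \ref{A1},
\begin{equation}\label{H1}
\|V\|_{H^1}\le C,\qquad \|V_{xx}\|^2\in\U .
\end{equation}
In particular $\theta\le C$.

Completing the square in $u_x$ gives $c_v\theta_t-(k\theta_x/v)_x\ge-C\theta^2$. By comparison with an ordinary differential equation,
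\[
\frac1{\inf\theta(t)}\le\frac1{\inf\theta(s)}+C(t-s)\qquad\text{for }s\le t .
\]
For $t\le1$ take $s=0$. For $t>1$ choose $s\in[t-1,t]$ with $\D(s)\le C$, and use \eqref{th}. In both cases $\theta(t)\ge c$.

\textbf{4. Higher derivatives.} Substituting $v_x=r/a(v)$, we write the system as
\[
V_t=\mathbb B(v)V_{xx}+G,\qquad \mathbb B=\operatorname{diag}\Big(\mathbb A,\frac k{c_vv}\Big).
\]
Here $G$ is a sum of smooth functions of $(v,V)$ multiplied by $r$, by a component of $V_x$, or by $u_x^2$. Since $v$ and $V$ are bounded and $v_x=r/a(v)$, the Gagliardo--Nirenberg--Moser inequalities give, for $j\ge2$,
\[
\|\partial_x^{j-1}G\|+\|[\partial_x^{j-1},\mathbb B(v)]V_{xx}\|\le C_j(1+\|V_x\|_\infty)\|V\|_{H^j}.
\]
Apply $\partial_x^{j-1}$ to the system and multiply by $-\widetilde Q\partial_x^{j+1}V$, where $\widetilde Q=\operatorname{diag}(Q,1)$. This yields
\[
\frac d{dt}\int\widetilde Q\partial_x^jV\cdot\partial_x^jV\,dx+c\|\partial_x^{j+1}V\|^2\le C_j\big(1+\|V_x\|_\infty^2\big)\|V\|_{H^j}^2 .
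\]
By \eqref{H1}, $\|V_x\|_\infty^2\in\U$. Induction on $j$ and Lemma \ref{A1} show that $\|V\|_{H^j}\le C_j$ and $\|\partial_x^{j+1}V\|^2\in\U$ for every $j$.

Thus \eqref{bounds} holds on $[0,T^*)$, and so $T^*=\infty$.
\end{proof}

\section{Relaxation to Equilibrium}\label{S6}

By \eqref{bounds}, $\D$ is comparable to $\|u_x\|^2+\|\theta_x\|^2$ and has a bounded derivative. It is also integrable, so $\D\to0$. By interpolation, $u$, $\theta_x$ and all their $x$-derivatives tend to zero uniformly. On $\R$ the same holds for $\theta-\bar\theta$. Since $u_{tt}$ is bounded, we also obtain
\begin{equation}\label{Fx}
F_x=u_t\to0\qquad\text{uniformly as }t\to\infty .
\end{equation}

\subsection{The Cauchy Problem}

\begin{proof}[Proof of Theorem \ref{T3}]
By \eqref{bounds}, a subsequence of $v(t_n,x_n+\cdot)$ converges in $C^\infty_{\rm loc}$. We denote the limit again by $v$. It satisfies $r\in H^1(\R)$ and $\G(v)\in L^1(\R)$, and hence $\G'(v)\in L^2(\R)$.

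By \eqref{Fx}, $ar_x-\G'(v)$ is constant. It lies in $L^2(\R)$, so it is zero. Multiplying by $v_x$ shows that $\frac12r^2-\G(v)$ is constant, and this constant is zero by integrability.

Suppose that $r$ vanishes at some point. Then $\G=\G'=0$ there, and uniqueness for the equation $ar_x=\G'(v)$ shows that $v$ is identically equal to a phase. Otherwise $v$ is strictly monotone, and its limits at $\pm\infty$ are distinct zeros of $\G$.

If there is only one phase $\bar v$, every limit equals $\bar v$. Since the points $x_n$ are arbitrary, the convergence is uniform.
\end{proof}

\subsection{The Periodic Problem}

\begin{proof}[Proof of Theorem \ref{T2}]
\textbf{1. Limit points.} The orbit is precompact in $C^\infty(\T)$, and by \eqref{Fx} all its limit points are equilibria.

At an equilibrium, $p(v,\theta)+ar_x$ is constant. We have $r_x\le0$ at a maximum of $v$ and $r_x\ge0$ at a minimum. Hence $p(\max v,\theta)\ge p(\min v,\theta)$. For the ideal gas this forces $v$ to be constant.

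From now on, $\sigma$ and $W$ are analytic.

\textbf{2. The reduced entropy.} The total energy $E=\int(\frac12u^2+\frac12r^2+c_v\theta+W)\,dx$ is conserved. The entropy $\eta=\int(c_v\log\theta+\sigma)\,dx$ satisfies $\eta'=\D$, and so increases to a limit $\eta_\infty$. Define
\[
\Theta(v)=\frac1{c_v}\Big(E-\int\Big(W(v)+\frac{r^2}2\Big)dx\Big),\qquad \Sigma(v)=c_v\log\Theta(v)+\int\sigma(v)\,dx .
\]
Along the solution, $\Theta=\int\theta\,dx+\|u\|^2/(2c_v)$. Poincar\'e's inequality and \eqref{bounds} therefore give
\begin{equation}\label{red}
\|\theta-\Theta\|\le C\sqrt\D,\qquad |\Sigma(v)-\eta|\le C\D .
\end{equation}
Let $\mathbb P$ denote subtraction of the mean, and put $\Gamma=\mathbb P\big(p(v,\Theta)+ar_x\big)$. For $\phi$ of mean zero,
\[
\Sigma'(v)\phi=\Theta^{-1}\int\Gamma\phi\,dx .
\]
Let $v_\infty$ be a limit point of $v(t)$. By Step 1 and \eqref{red}, it is a critical point of $\Sigma$ on the affine space $\{v\in H^1(\T):\int v\,dx=L\}$, and $\Sigma(v_\infty)=\eta_\infty$.

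Since $H^1(\T)$ is a Banach algebra, $\Sigma$ is analytic near $v_\infty$. Its Hessian is a compact perturbation of the negative definite form $-\Theta^{-1}\int a^2\phi_x^2\,dx$, so it is Fredholm of index zero. By Lemma \ref{A2}, there is $\vartheta\in(0,\frac12]$ such that
\begin{equation}\label{LS}
|\Sigma(v)-\eta_\infty|^{1-\vartheta}\le C\|\Gamma\|
\end{equation}
for $v$ in an $H^1$-neighborhood $\mathcal O$ of $v_\infty$ in this affine space.

\textbf{3. A modified Lyapunov functional.} Put $\Phi=\mathbb P\Psi$. Then $\|\Phi\|_{H^2}\le C\sqrt\D$. Also $\Phi_t=\mathbb PF$, so \eqref{red} gives $\|\Phi_t+\Gamma\|\le C\sqrt\D$. Next,
\[
\Gamma_t=\mathbb P\big(p_v(v,\Theta)u_x+\sigma'\Theta_t+a'r_xu_x+a(au_x)_{xx}\big),\qquad |\Theta_t|\le C\|u_x\| .
\]
Integrating by parts twice in the last term, we find $|\int\Phi\Gamma_t\,dx|\le C\D$. Hence, for small $\epsilon_1>0$, the function
\[
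\mathcal H=\eta_\infty-\eta+\epsilon_1\int\Phi\Gamma\,dx
\]
satisfies
\begin{equation}\label{Hd}
\mathcal H'\le-c\big(\D+\|\Gamma\|^2\big).
\end{equation}
It tends to zero, so it is nonnegative. If it vanishes at some time, the solution is stationary from then on. We may therefore assume that $\mathcal H>0$.

\textbf{4. Convergence.} While $v(t)\in\mathcal O$, \eqref{red} and \eqref{LS} give $\mathcal H^{1-\vartheta}\le C(\sqrt\D+\|\Gamma\|)$. Combined with \eqref{Hd}, this implies
\[
\|v_t\|\le C\sqrt\D\le-C\frac d{dt}\mathcal H^\vartheta .
\]
Choose $t_n\to\infty$ with $v(t_n)\to v_\infty$. For $t\ge t_n$, as long as $v$ has remained in $\mathcal O$, interpolation with \eqref{bounds} yields
\[
\|v(t)-v_\infty\|_{H^1}^2\le C\|v(t)-v_\infty\|\le C\|v(t_n)-v_\infty\|+C\mathcal H(t_n)^\vartheta .
\]
The right side tends to zero as $n\to\infty$. So for large $n$ the solution never leaves $\mathcal O$ after time $t_n$, and $v(t)\to v_\infty$. By \eqref{red}, $\theta\to\Theta(v_\infty)$. Finally, \eqref{bounds} upgrades the convergence to $C^\infty(\T)$.
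\end{proof}

\appendix
\section{Some Basic Lemmas}

The first lemma is the uniform Gronwall lemma; see \cite[Chapter III]{Te}.

\begin{lemma}\label{A1}
Let $N\ge0$ be locally absolutely continuous on $[0,T^*)$. If $N'\le gN+f$ and $N,g,f\in\U$, then $N$ is bounded.
\end{lemma}

\begin{proof}
For $t>1$, choose $s\in[t-1,t]$ with $N(s)\le C$, and apply Gronwall's inequality on $[s,t]$. For $t\le1$, take $s=0$.
\end{proof}

The second is the {\L}ojasiewicz--Simon inequality; see Chill \cite{Ch}.

\begin{lemma}\label{A2}
Let $X$ be a real Hilbert space and let $\Sigma$ be a real analytic function near $w_0\in X$. Assume that $\Sigma'(w_0)=0$ and that $\Sigma''(w_0):X\to X^*$ is Fredholm of index zero. Then there are $\vartheta\in(0,\frac12]$ and $C>0$ such that
\[
|\Sigma(w)-\Sigma(w_0)|^{1-\vartheta}\le C\|\Sigma'(w)\|_{X^*}
\]
for all $w$ in a neighborhood of $w_0$.
\end{lemma}

\end{document}
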